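\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\IRG}{IRG}
\DeclareMathOperator{\GIRG}{GIRG}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}

\title{Testing Thresholds in High-Dimensional\\ Geometric Inhomogeneous Random Graphs}
\author{Claude}
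\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric inhomogeneous random graphs (GIRGs) combine vertex weights with
positions on a $d$-dimensional torus. Friedrich, G\"obel, Katzmann and Schiller
proved that, for a fixed number $n$ of vertices, they converge in total
variation to their non-geometric counterpart as $d\to\infty$, and asked how
large $d$ has to be in terms of $n$.

We study this question for the standard model, which uses the $L_\infty$-norm.
For constant weights, and for independent weights of bounded ratio, we show that
the threshold is $d=\Theta(np\log^{3/2}(1/p))$ at every edge density
$\Omega(1/n)\le p\le 1/2$. Convergence was previously known only for $d$ above
$\max\{n^{3/2}p,n\}$. In particular, the testing problem has no
statistical--computational gap, which answers a question of Bangachev and
Bresler. We also give a convergence rate for arbitrary weights. For power-law
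weights with exponent $\beta>3$, it places the threshold at
$d=\Theta(\log^{3/2}n)$, whereas for $2<\beta<3$ the geometry stays detectable
up to polynomial dimension.
\end{abstract}

\section{Introduction}

A network rarely comes with an explanation of why its edges are there. Random
graph models supply candidate explanations, and choosing between two of them is
meaningful only if they produce graphs that can be told apart.

Two explanations are especially common. The first is that some vertices are more
popular than others. It leads to \emph{inhomogeneous random graphs
(IRGs)}~\cite{CL}, whose edges are independent and whose degrees follow
prescribed weights. The second is that vertices connect when they are similar.
It leads to random geometric graphs, whose edges are correlated through hidden
positions. \emph{Geometric inhomogeneous random graphs (GIRGs)}~\cite{BKL} use
both mechanisms.

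How much of the second mechanism is visible depends on the dimension $d$ of the
hidden space. Friedrich, G\"obel, Katzmann and Schiller~\cite[Theorem~1.1]{FGKS}
showed that the total variation distance between a GIRG and the corresponding
IRG vanishes when the number of vertices $n$ is fixed and $d\to\infty$. Their
theorem has no rate. They posed the problem of finding the dimension at which
the geometry becomes undetectable, for constant as well as for inhomogeneous
weights, and their computation of the expected number of triangles singles out
$\log^{3/2}n$ as a candidate in the sparse case. The best convergence result
that we know of, due to Bangachev and Bresler~\cite{BB}, is for constant weights
and requires $d$ to exceed both $n$ and $n^{3/2}p$, where $p$ is the edge
density.

In this paper, we determine the threshold up to constant factors for weights of
bounded ratio, from constant average degree up to density $1/2$, and for
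power-law weights of finite variance.

\subsection{(Geometric) Inhomogeneous Random Graphs}

We use the models of~\cite{FGKS}. Let $V$ be a set of $n$ vertices with positive
weights $w=(w_v)_{v\in V}$, let $\lambda>0$ be a constant, and put
\[
 p_{uv}=\min\{1,\lambda w_uw_v/n\}.
\]

\subparagraph*{Inhomogeneous Random Graphs (IRGs)}
In $\IRG(w)$, every pair $uv$ is an edge with probability $p_{uv}$,
independently of the other pairs.

\subparagraph*{Geometric Inhomogeneous Random Graphs (GIRGs)}
Let $\T=\mathbb R/\mathbb Z$ be the circle, with distance $|\cdot|_C$. In
$\GIRG(w,d)$, the vertices receive independent uniform positions $X_v\in\T^d$,
and $uv$ is an edge if and only if
\[
 \max_{1\le i\le d}|X_{ui}-X_{vi}|_C\le\tfrac12\,p_{uv}^{1/d}.
\]
This event again has probability $p_{uv}$.

\medskip
We write $\TV(w,d)$ for the total variation distance between $\GIRG(w,d)$ and
$\IRG(w)$. For random weights, $\E[\TV(w,d)]$ is the distance between the two
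joint laws of the weights and the graph. Thus a test may use the weights, and
our convergence results remain true if they are hidden. By \emph{power-law
weights} we mean independent weights with $\Pr[w_v>x]=(x/w_0)^{1-\beta}$ for
$x\ge w_0$, where $w_0>0$ and $\beta>2$ are constants.

\subsection{Asymptotic Equivalence}

Our first result is a quantitative form of \cite[Theorem~1.1]{FGKS} for the
standard model. It makes no assumption on the weights.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
There is an absolute constant $C$ such that, for all $n$, $d$ and $w$,
\[
 \TV(w,d)\le\frac{C\,S\,L^{3/2}}{d},\qquad\text{where}\quad
 S=1+\sum_{uv:\,p_{uv}<1}p_{uv}^2,\quad
 L=\max\Big\{1,\max_{uv}\log\frac1{p_{uv}}\Big\}.
\]
\end{restatable}

This gives the right dimension for sparse graphs with light-tailed weights. For
constant weights and edge density $p$, however, $S$ is of order $(np)^2$, and a
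factor $np$ is lost. Our main theorem removes that factor.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $K\ge1$ be a constant, let $1/(Kn)\le p\le1/2$, and let
$I=[\sqrt{np/(K\lambda)},\sqrt{np/\lambda}]$, so that weights in $I$ give
$p/K\le p_{uv}\le p$.
\begin{enumerate}
\item[(i)] If the weights are drawn independently from any distribution on $I$,
then
\[
 \E[\TV(w,d)]\le C_K\,\frac{(np)^2\log^3(1/p)}{d^2},
\]
where $C_K$ depends only on $K$.
\item[(ii)] If all weights lie in $I$ and $d=o(np\log^{3/2}(1/p))$ as
$n\to\infty$, then $\TV(w,d)\to1$.
\end{enumerate}
\end{restatable}

For constant weights, the theorem compares the $L_\infty$ random geometric graph
on the torus with the Erd\H{o}s--R\'enyi graph $G(n,p)$. Their distance tends to
$0$ if $d=\omega(np\log^{3/2}(1/p))$ and to $1$ if $d=o(np\log^{3/2}(1/p))$. For
power-law weights, the two theorems reveal a transition at $\beta=3$.

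\begin{corollary}\label{cor:powerlaw}
For power-law weights, $\E[\TV(w,d)]$ tends to $1$ and to $0$ in the ranges given
in the last three rows of Table~\ref{tab:results}. In particular, for $\beta>3$
the threshold is $d=\Theta(\log^{3/2}n)$.
\end{corollary}

\begin{table}[t]
\centering
\caption{Dimensions at which GIRGs and IRGs can and cannot be distinguished. The
first row is previous work, stated there for $p\ge n^{-1+\Omega(1)}$ and
$d\ge n^{\Omega(1)}$. Tildes hide polylogarithmic factors.}
\label{tab:results}
\medskip
\begin{tabular}{lcc}
\toprule
Weights & Distance tends to $1$ & Distance tends to $0$\\
\midrule
constant \cite{BB} & $d=\tilde o(np)$ & $d=\tilde\omega(\max\{n^{3/2}p,n\})$\\
\midrule
constant, or as in Theorem~\ref{thm:main} & $d=o(np\log^{3/2}(1/p))$ &
 $d=\omega(np\log^{3/2}(1/p))$\\
power law, $\beta>3$ & $d=o(\log^{3/2}n)$ & $d=\omega(\log^{3/2}n)$\\
power law, $\beta=3$ & $d=o(\log^{3/2}n)$ & $d=\omega(\log^{7/2}n)$\\
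power law, $2<\beta<3$ & $d=o(n^{(3-\beta)/2})$ &
 $d=\omega(n^{3-\beta}\log^{5/2}n)$\\
\bottomrule
\end{tabular}
\end{table}

So for $\beta>3$, the scale that \cite{FGKS} identified for the expected number
of triangles governs the entire graph. Above it, every event has the same
probability in both models up to $o(1)$.

\paragraph*{Proof Techniques}
We bound how much the presence of one edge $uv$ changes the law of the remaining
graph. A pair is a non-edge exactly when its endpoints are almost antipodal in
some coordinate, so this influence can be studied in a single coordinate. There
we reflect the position of $v$, together with all positions that must follow it
for the graph to stay the same. Unless $u$ is among them, the contribution
cancels. This proves Theorem~\ref{thm:general}, and it needs no bound on the
degrees.

For Theorem~\ref{thm:main}, we split the influence into about $n^2$ terms,
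indexed by a potential neighbor of $u$ and one of $v$, and bound each term in
$L^2$. We need these terms to add up as if they were orthogonal, but we never
estimate their correlations. Instead, we add vertices to the graph. If the sum
were too large, exchangeability would force it to satisfy a discrete version of
$V'\ge cV^2$ and to blow up before the number of vertices has doubled
(Lemma~\ref{lem:sqrt}).

\subsection{Relation to Previous Analyses}

\subparagraph*{Random Geometric Graphs on the Torus}
The closest work is that of Bangachev and Bresler~\cite{BB}. They proved the
first row of Table~\ref{tab:results}, discovered that signed $4$-cycles are a
stronger test than signed triangles, and showed that low-degree polynomials fail
for $d\ge(np)^{1+o(1)}$. They asked whether some inefficient test succeeds in the
remaining range. Theorem~\ref{thm:main}(i) shows that none does. Part~(ii) uses
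their statistic and the triangles of~\cite{FGKS}. What it adds is the exact
logarithmic factor and the full range of $p$ and $d$. For $L_q$-norms with fixed
$q<\infty$ the behavior is different. Baguley, G\"obel, Pappik and
Schiller~\cite{BGPS} show that, for constant $p$, the threshold is $n^3$ up to
logarithmic factors.

\subparagraph*{Random Geometric Graphs on the Sphere}
Bubeck, Ding, Eldan and R\'acz~\cite{BDER} located the threshold at $n^3$ for
constant $p$. Following progress in \cite{BBN,LMSY,DMSWX1,HMS}, Du, Mao, Sun, Wu
and Xu~\cite{DMSWX2} established the threshold $(np\log(1/p))^3$ for
$p\ge n^{-1+\Omega(1)}$. Their proof also ends in a self-bounding inequality,
which they derive from cavity recurrences for spherical harmonics. For constant
average degree, the results we know of leave the range between $\log^3n$ and
$\log^{36}n$ open~\cite{BDER,LMSY}. These results concern a different model, and
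we do not use them.

\subparagraph*{Origins of Our Tools}
The reduction to the influence of one edge follows Brennan, Bresler and
Nagaraj~\cite{BBN}. We carry it out with an approximate chain rule for the
Hellinger distance of the kind proved by Jayram~\cite{Jayram}. The reflection is
the cluster move of Wolff~\cite{Wolff}; see \cite{CP} for its use in proofs. The
switches of Section~\ref{sec:decomposition} are a simple instance of the
weakening of interactions used in cluster expansions~\cite{BK}. We prove all of
these in the form that we need.

\subsection{Conjectures \& Future Work}

We do not determine the threshold for $2<\beta\le3$. For $\beta<3$ we conjecture
that it is $n^{(3-\beta)/2+o(1)}$. The obstacle is that
Section~\ref{sec:dense} needs expected degrees below $d$, which fails for the
heaviest vertices. Also, \cite[Theorem~1.1]{FGKS} covers every $L_q$-norm,
whereas our arguments rely on the product structure of the $L_\infty$-norm and
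say nothing about $q<\infty$.

\section{Preliminaries}

Throughout, $G$ is the GIRG, $A_f$ is the indicator that the pair $f$ is an
edge, and $G-e$ is the collection $(A_f)_{f\ne e}$. We identify graphs with their
edge sets and write $P(g)$ for the integral of $g$ with respect to $P$. The
notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. The constant $C$ is absolute in
Section~\ref{sec:sparse} and may depend on $K$ afterwards.

\subsection{A Single Coordinate}

For a pair $f=xy$, let
\[
 \alpha_f=1-p_f^{1/d}\le\log(1/p_f)/d .
\]
The letter $\alpha$ always denotes an upper bound on all $\alpha_f$. For
$z\in\T^V$, let $b_f=b_f(z)$ be the indicator that $z_x-z_y$ lies in the open arc
of length $\alpha_f$ centered at $1/2$. Coordinate $i$ \emph{blocks} $f$ if
$b_f((X_{vi})_{v\in V})=1$. The edges of $G$ are exactly the pairs that no
coordinate blocks.

Let $z$ be uniform. The differences $z_x-z_y$ along the edges of a forest are
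independent and uniform, so the corresponding $b_f$ are independent with means
$\alpha_f$. Every proper subset of a cycle $C$ is a forest. Expanding the product
therefore gives
\begin{equation}\label{eq:cycle}
 \E\prod_{f\in C}(1-b_f)=\prod_{f\in C}(1-\alpha_f)
 +(-1)^{|C|}\Big(\E\prod_{f\in C}b_f-\prod_{f\in C}\alpha_f\Big).
\end{equation}

\begin{lemma}\label{lem:cycle}
If $\alpha\le1/3$, no coordinate blocks all pairs of a triangle. If
$\alpha\le1/4$, every cycle $C$ satisfies
$\E\prod_{f\in C}(1-b_f)\le(1+4\alpha^3)\prod_{f\in C}(1-\alpha_f)$.
\end{lemma}
\begin{proof}
The differences around a triangle sum to $0$, so they cannot all be at distance
less than $1/6$ from $1/2$. Hence the last term of \eqref{eq:cycle} is at most
$\alpha^3$ for a triangle. For $|C|=k\ge4$ it is at most $\alpha^{k-1}$. Now
divide by $\prod_f(1-\alpha_f)\ge(3/4)^k$.
\end{proof}

\subsection{Reduction to a Single Edge}

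For probability measures $P,Q$, let $\|P-Q\|_1$ be twice their total variation
distance, and let
\[
 \Delta(P,Q)=\int\frac{(\mathrm dP-\mathrm dQ)^2}{\mathrm dP+\mathrm dQ}
 \le\|P-Q\|_1 .
\]
For fixed weights, let $P_0^e$ be the law of $G-e$, and let $P_1^e$ be its law
conditioned on $A_e=1$.

\begin{lemma}\label{lem:chain}
We have $\TV(w,d)^2\le10\sum_ep_e\|P_1^e-P_0^e\|_1$. If all $p_e\le1/2$, then
also $\TV(w,d)^2\le20\sum_ep_e\,\Delta(P_1^e,P_0^e)$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the laws of the GIRG and the IRG. Expectations are taken under
$P$. Number the pairs $1,\dots,N$ and set
\[
 R_k=\sqrt{Q(A_k)/P(A_k\mid A_{<k})},\qquad Z_k=R_1\cdots R_k,\qquad
 h_k=1-\E[R_k\mid A_{<k}].
\]
Then
\[
 0\le h_k=\frac12\sum_{a\in\{0,1\}}
 \Big(\sqrt{P(A_k=a\mid A_{<k})}-\sqrt{Q(A_k=a)}\Big)^2
 \le\frac12\Delta\big(P(A_k\in\cdot\mid A_{<k}),\Ber(p_k)\big).
\]
Since $\E[R_k^2\mid A_{<k}]\le1$, we have $\E[(1-R_k)^2\mid A_{<k}]\le2h_k$.

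Let $\psi(z)=(1-z)_+^2$ and $R\ge0$. For $z\ge1$ we have
$\psi(zR)\le\psi(z)+(1-R)^2$. For $0\le z\le1$ we have
$\psi(zR)\le\psi(z)+2z(1-z)(1-R)+(1-R)^2$. It follows that
$\E\psi(Z_k)-\E\psi(Z_{k-1})\le\frac52\E h_k$, and so
\[
 \TV(w,d)^2=\big(\E(1-Z_N^2)_+\big)^2\le4\,\E\psi(Z_N)\le10\sum_k\E h_k .
\]
As $\Delta$ is convex, conditioning on all other pairs can only increase our
bound on $\E h_k$. With $\pi_e=\Pr[A_e=1\mid G-e]$, we obtain
\[
 \TV(w,d)^2\le5\sum_e\E\,\Delta(\Ber(\pi_e),\Ber(p_e)).
\]
Here $\Delta(\Ber(\pi_e),\Ber(p_e))$ is at most $2|\pi_e-p_e|$, and at most
$4(\pi_e-p_e)^2/(\pi_e+p_e)$ if $p_e\le1/2$. Both claims follow from Bayes' rule,
$\pi_e=p_e\,\mathrm dP_1^e/\mathrm dP_0^e$.
\end{proof}

\section{Equivalence for Arbitrary Weights}\label{sec:sparse}

We fix a pair $e=uv$ and assume $\alpha\le1/4$. We first express the influence of
$e$ through one coordinate and then bound it by a reflection.

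\subsection{Introducing an Edge Gradually}

For $s\in[0,1]$, let $\mu_s$ be the probability measure on $\T^V$ with density
\[
 1+s\,\frac{\alpha_e-b_e}{1-\alpha_e}=(1-s)+s\,\frac{1-b_e}{1-\alpha_e}.
\]
It changes only the joint law of $z_u$ and $z_v$, and each of the two stays
uniform. Let $P_s$ be the law of $G-e$ when the $d$ coordinates are independent
with law $\mu_s$. Then $P_0=P_0^e$ and $P_1=P_1^e$.

We write $\E^*$ and $\Pr^*$ for the model in which coordinate $1$ is uniform and
the others have law $\mu_s$. Under $\E^*$, the indicators $b_f$ refer to
coordinate $1$. The product rule and the symmetry between coordinates give, for
every bounded $g$,
\begin{equation}\label{eq:derivative}
 \partial_sP_s(g)=\frac{d}{1-\alpha_e}\,\Xi_s(g),\qquad\text{where}\quad
 \Xi_s(g)=\E^*\big[(\alpha_e-b_e)\,g(G-e)\big].
\end{equation}

Let $F$ be a forest with $e\notin F$. Then $F+e$ has at most one cycle. For
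uniform $z$, the indicators of the edges outside that cycle are independent of
each other and of the indicators on it. Thus Lemma~\ref{lem:cycle} shows that,
for every $J\subseteq\{2,\dots,d\}$,
\begin{equation}\label{eq:forest}
 {\Pr}^*[\text{no coordinate in $J$ blocks an edge of $F$}]
 \le\exp(4d\alpha^3)\prod_{f\in F}(1-\alpha_f)^{|J|}.
\end{equation}

\subsection{Reflecting a Cluster}

Let $z\in\T^V$ and $c\in\T$ be uniform and independent. To \emph{flip} a vertex
$x$ is to replace $z_x$ by $c-z_x$. For $f=xy$, let $b'_f$ be the indicator that
$z_x+z_y-c$ lies in the arc defining $b_f$. Flipping one endpoint of $f$
exchanges $b_f$ and $b'_f$, and flipping both preserves each of them. We call $f$
\emph{tight} if $b_f+b'_f>0$. Flips do not change the set of tight pairs.

\begin{lemma}\label{lem:reflection}
\begin{enumerate}
\item[(i)] All edges of a forest $F$ are tight with probability at most
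$(2\alpha)^{|F|}$. All edges of a triangle are tight with probability at most
$4\alpha^3$.
\item[(ii)] Let $H$ be a graph with $e\notin H$, and let $\varphi$ be a function
of $(b_f)_{f\in H}$. Then
\[
 \big|\E[(\alpha_e-b_e)\varphi]\big|\le
 \E\big[|\varphi|\,\one\{e\text{ is tight and a tight path in $H$ joins $u$ to
 $v$}\}\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $c$ and $z_x$, the pair $xy$ is tight only if $z_y$ lies in one of two
arcs of length at most $\alpha$. For a forest, integrate out one leaf at a time.

For a triangle, take a union bound over the eight ways of requiring either
$b_f=1$ or $b'_f=1$ on each edge. If the number of primed requirements is even,
flips remove all of them, and the event is empty by Lemma~\ref{lem:cycle}. If it
is odd, flips leave exactly one. Integrating over $c$ first then shows that the
probability is at most $\alpha^3$.

(ii) Integrating over $c$ gives
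$\E[(\alpha_e-b_e)\varphi]=\E[(b'_e-b_e)\varphi]$. Let $Z$ be the component of
$v$ in the graph of tight edges of $H$, and fix a vertex set $Z_0$ with
$v\in Z_0$ and $u\notin Z_0$. Flipping $Z_0$ preserves the measure and the event
$Z=Z_0$. On this event it preserves $b_f$ for all $f\in H$, because every edge of
$H$ leaving $Z_0$ has $b_f=b'_f=0$. It also changes the sign of $b'_e-b_e$. Hence
the event $u\notin Z$ contributes zero. Finally, $|b'_e-b_e|$ is at most the
indicator that $e$ is tight.
\end{proof}

From now on $\E^*$ includes the variable $c$, and tightness refers to
coordinate~$1$. We restate our first theorem before proving it.

\thmgeneral*

\begin{proof}
We may assume that $SL^{3/2}/d$ is below a small constant. With $\alpha=L/d$, the
quantities $\alpha$, $\alpha\sqrt S$ and $d\alpha^3$ are then small as well.

Let $H$ consist of the pairs other than $e$ that none of the coordinates
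$2,\dots,d$ blocks. Given $H$, the graph $G-e$ is a function of
$(b_f)_{f\in H}$. By Lemma~\ref{lem:reflection}(ii), for $|g|\le1$,
\[
 |\Xi_s(g)|\le\sum_{C\ni e}{\Pr}^*[C-e\subseteq H]\;
 {\Pr}^*[\text{all edges of $C$ are tight}].
\]
A pair with $p_f=1$ is never tight, so it suffices to sum over the cycles $C$ on
which all $p_f<1$. Combining \eqref{eq:derivative}, \eqref{eq:forest} and
Lemma~\ref{lem:reflection}(i) yields
\[
 p_e\|P_1^e-P_0^e\|_1\lesssim
 d\sum_{C\ni e}(4/3)^{|C|}(2\alpha)^{\max\{3,|C|-1\}}\prod_{f\in C}p_f .
\]
Let $M$ be the symmetric matrix with zero diagonal and entries
$p_{xy}\one\{p_{xy}<1\}$. Then
\[
 k\sum_{|C|=k}\ \prod_{f\in C}p_f\le\operatorname{tr}M^k
 \le(\operatorname{tr}M^2)^{k/2}\le(2S)^{k/2}.
\]
Summing over $e$ and applying Lemma~\ref{lem:chain}, we get
\[
 \TV(w,d)^2\lesssim d\sum_{k\ge3}(4/3)^k(2\alpha)^{\max\{3,k-1\}}(2S)^{k/2}
 \lesssim d\alpha^3S^2=\frac{S^2L^3}{d^2}.\qedhere
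\]
\end{proof}

\section{Equivalence at All Densities}\label{sec:dense}

This section proves part~(i) of our main theorem. Part~(ii) follows in
Section~\ref{sec:detection}.

\thmmain*

Set $\alpha=\log(K/p)/d$ and $\delta=(np)^2d\alpha^3$. We have to show
$\E[\TV(w,d)]\lesssim\delta$, so we may assume that $\delta$ is below a constant
depending on $K$. Since $d\alpha\ge\log2$ and $np\ge1/K$, this means that
\begin{equation}\label{eq:small}
 np\alpha,\quad\alpha\quad\text{and}\quad d\alpha^3\quad
 \text{are as small as we wish in terms of $K$.}
\end{equation}
Moreover, $\alpha/K'\le\alpha_f\le\alpha$ for all $f$, where
$K'=2(1+\log_2K)$.

We fix $e=uv$, the weights $w_u,w_v$, and $s\in[0,1]$. It is convenient to have
infinitely many further vertices, indexed by $\N$, with independent weights and
positions. The number $n$ in the definition of $p_f$ stays unchanged. The
measures $P_s$ and $\E^*$ now include these random weights, and
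\eqref{eq:derivative} remains valid.

For a finite set $W\subset\N$, let $\cF_W$ be the space of bounded measurable
functions of the weights in $W$ and of the indicators $A_f$ with
$f\subseteq W\cup\{u,v\}$ and $f\ne e$. We write $\|g\|=P_s(g^2)^{1/2}$ and
$\|g\|_\infty=\sup|g|$. A \emph{functional} is a linear map on $\bigcup_W\cF_W$
that is given on each $\cF_W$ by a finite signed measure.

\subsection{A Square-Root Gain from Exchangeability}

The triangle inequality would give the following lemma with $M$ in place of
$\sqrt M$. The only property of $P_s$ that its proof uses is invariance under
permutations of $\N$.

\begin{lemma}\label{lem:sqrt}
Let $R\subset\N$ be finite, let $M\in\N$, and let $a_1,a_2>0$. Let
$(\Lambda_y)_{y\in\N\setminus R}$ be functionals such that
\begin{enumerate}
\item[(a)] $\Lambda_y$ vanishes on $\cF_W$ whenever $y\notin W$;
\item[(b)] $\Lambda=\sum_y\Lambda_y$ is invariant under permutations of
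$\N\setminus R$;
\item[(c)] $|\Lambda_y(g)|\le a_1\|g\|+a_2\|g\|_\infty$ for all $y$ and all
$g\in\cF_W$ with $|W\setminus R|\le2M$.
\end{enumerate}
Then, for all $g\in\cF_W$ with $|W\setminus R|\le M$,
\[
 |\Lambda(g)|\le8\sqrt M\,a_1\|g\|+8Ma_2\|g\|_\infty .
\]
\end{lemma}
\begin{proof}
Fix $t>0$. For $W\subset\N\setminus R$ with $|W|=m$, let
\[
 V(m)=\max\big\{2\Lambda(h)-\|h\|^2:\ h\in\cF_{R\cup W},\ \|h\|_\infty\le t\big\}.
\]
A maximizer $h_W$ exists, since we can maximize pointwise after writing $\Lambda$
and $P_s$ as densities with respect to a common measure. The value is finite,
depends only on $m$ by (b), and is nondecreasing in $m$.

Let $y\in W$. The objective is quadratic, and its derivative at $h_W$ in the
direction of the feasible point $h_{W-y}$ is nonpositive. Therefore
\[
 \|h_W-h_{W-y}\|^2\le V(m)-V(m-1).
\]
By (a) and (c), for $m\le2M$,
\[
 V(m)\le2\Lambda(h_W)=2\sum_{y\in W}\Lambda_y(h_W-h_{W-y})
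 \le4Ma_1\sqrt{V(m)-V(m-1)}+8Ma_2t .
\]
Suppose that $V(M)>16Ma_2t$. For $M<m\le2M$, the last term is then at most
$V(m)/2$, and hence
\[
 \frac1{V(m-1)}-\frac1{V(m)}\ge\frac{V(m)-V(m-1)}{V(m)^2}\ge\frac1{64M^2a_1^2}.
\]
Summing over these $M$ values of $m$ gives $V(M)\le64Ma_1^2$. So in every case
$V(M)\le64Ma_1^2+16Ma_2t$.

For $g\neq0$ and $\theta>0$, apply this with $h=\pm\theta g$ and
$t=\theta\|g\|_\infty$. We obtain
\[
 |\Lambda(g)|\le\frac\theta2\|g\|^2+\frac{32Ma_1^2}{\theta}+8Ma_2\|g\|_\infty ,
\]
and the infimum over $\theta$ is the claimed bound.
\end{proof}

Bounds of this mixed form can be integrated in $s$.

\begin{lemma}\label{lem:integrate}
Suppose that $|\partial_sP_s(g)|\le a_1P_s(g^2)^{1/2}+a_2\|g\|_\infty$ for all
$s\in[0,1]$ and $g\in\cF_W$. Then the restrictions of $P_1$ and $P_0$ to $\cF_W$
satisfy $\Delta(P_1,P_0)\le9a_1^2+6a_2$.
\end{lemma}
\begin{proof}
The density $\rho_s=\mathrm dP_s/\mathrm dP_0$ is a polynomial in $s$ with
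bounded coefficients. Let
\[
 T(s)=\Delta(P_s,P_0)=P_0\Big(\frac{(\rho_s-1)^2}{\rho_s+1}\Big)
 \qquad\text{and}\qquad h=\frac{\rho_s-1}{\rho_s+1}.
\]
Then $|h|\le1$ and $P_s(h^2)\le T(s)$, so
$T'(s)=(\partial_sP_s)(2h-h^2)\le3a_1\sqrt{T(s)}+3a_2$. As $T(0)=0$, the maximum
$T^*$ of $T$ satisfies
$T^*\le3a_1\sqrt{T^*}+3a_2\le\frac12T^*+\frac92a_1^2+3a_2$.
\end{proof}

\subsection{Decomposing the Influence of an Edge}\label{sec:decomposition}

For $y\in\N$, we equip the pairs $uy$ and $vy$ with independent
\emph{switches}, which are on with probability $r$ and $r'$, respectively. When
the switch of a pair is off, coordinate $1$ is ignored in deciding whether that
pair is an edge. Let $\E^*_{r,r'}$ be the resulting expectation. For
$g\in\cF_W$, let
\[
 \Phi(r,r')=\E^*_{r,r'}[(\alpha_e-b_e)\,g].
\]
Then $\Phi(1,1)=\Xi_s(g)$. If $r=0$, then $g$ does not depend on $X_{u1}$, and
integrating over $X_{u1}$ gives $\Phi(0,r')=0$. Likewise $\Phi(r,0)=0$. Thus
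$\Xi_s(g)$ is the integral of $\partial_r\partial_{r'}\Phi$ over $[0,1]^2$.

Let $D_fg$ be the value of $g$ with the switch of $f$ on, minus its value with
that switch off. Differentiating the product measure of the switches yields
\begin{equation}\label{eq:decomposition}
 \Xi_s=\sum_{y,y'\in\N}\Lambda_{y,y'},\qquad
 \Lambda_{y,y'}(g)=\int_0^1\!\!\int_0^1
 \E^*_{r,r'}\big[(\alpha_e-b_e)\,D_{uy}D_{vy'}g\big]\,\mathrm dr\,\mathrm dr'.
\end{equation}
The functional $\Lambda_{y,y'}$ vanishes on $\cF_W$ unless $y,y'\in W$. A
permutation of $\N$ permutes these functionals accordingly.

\begin{proposition}\label{prop:term}
Let $m=3$ if $y\ne y'$ and $m=2$ if $y=y'$. For all $g\in\cF_W$ with $|W|\le5n$,
\[
 |\Lambda_{y,y'}(g)|\lesssim\alpha^3p^{m/2}\|g\|+\alpha^5p^m\|g\|_\infty .
\]
\end{proposition}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
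Fix $y'$ and apply Lemma~\ref{lem:sqrt} to $(\Lambda_{y,y'})_{y\ne y'}$ with
$R=\{y'\}$ and $M=2n$. Then add the term $y=y'$, using $p\ge1/(Kn)$. For
$g\in\cF_W$ with $|W|\le2n$, this gives
\[
 \Big|\sum_y\Lambda_{y,y'}(g)\Big|
 \lesssim\sqrt n\,\alpha^3p^{3/2}\|g\|+n\alpha^5p^3\|g\|_\infty .
\]
Apply Lemma~\ref{lem:sqrt} again, now to these sums indexed by $y'$, with
$R=\emptyset$ and $M=n$. For $|W|\le n$, we get
\[
 |\Xi_s(g)|\lesssim n\alpha^3p^{3/2}\|g\|+n^2\alpha^5p^3\|g\|_\infty .
\]
Take $|W|=n-2$. By \eqref{eq:derivative}, Lemma~\ref{lem:integrate} and
$d\alpha\ge\log2$,
\[
 \Delta(P_1,P_0)\lesssim d^2n^2\alpha^6p^3+dn^2\alpha^5p^3
 \lesssim d^2n^2\alpha^6p^3 .
\]
The weights in $W$ have the same law under $P_0$ and $P_1$. Hence the left-hand
side is the average of $\Delta(P_1^e,P_0^e)$ over these weights. The bound is
uniform in $w_u$ and $w_v$, so Lemma~\ref{lem:chain} gives
\[
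 \E[\TV(w,d)]^2\le\E[\TV(w,d)^2]\lesssim n^2p\cdot d^2n^2\alpha^6p^3=\delta^2 .
 \qedhere
\]
\end{proof}

\subsection{Bounding a Single Term}

In \eqref{eq:decomposition}, the function $g$ is evaluated on a graph whose first
coordinate behaves atypically at $u,v,y,y'$. To compare this graph with a sample
from $P_s$, we let other coordinates block the affected pairs instead. The next
lemma bounds the cost of doing so.

\begin{lemma}\label{lem:deletion}
Let $B_1,\dots,B_k$ be independent random subsets of a set $E$ with $|E|\le k/4$,
let $U=\bigcup_jB_j$, and let $\gamma>0$. Suppose that, for every $f\in E$, at
least $k/2$ indices $j$ satisfy $\Pr[B_j=\{f\}]\ge\gamma/k$. Then, for all
$D,T\subseteq E$,
\[
 \Pr[U\cup D=T]\le(1+4/\gamma)^{|D|}\Pr[U=T].
\]
\end{lemma}
\begin{proof}
Let $U_j=\bigcup_{l\ne j}B_l$. At most $|E|\le k/4$ indices $j$ have $U_j\ne U$,
because for each of them some element lies in $B_j$ only. Let $T'\subseteq E$ and
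$f\in E\setminus T'$. Summing over the indices $j$ that the hypothesis provides
for $f$, we get
\[
 \frac k4\Pr[U=T']\le\sum_j\Pr[U_j=T']
 \le\frac k\gamma\sum_j\Pr[U_j=T',\,B_j=\{f\}]
 \le\frac k\gamma\Pr[U=T'\cup\{f\}],
\]
since the events in the last sum are disjoint. By iteration,
$\Pr[U=T\setminus D']\le(4/\gamma)^{|D'|}\Pr[U=T]$ for every $D'\subseteq T$. If
$D\subseteq T$, sum this over $D'\subseteq D$. Otherwise the claim is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:term}]
We may assume $y,y'\in W$, and we work on the vertex set $W\cup\{u,v\}$. We fix
$r,r'$ and bound the integrand in \eqref{eq:decomposition}, writing $\E$ and
$\Pr$ for the model with switches. The vertices $u,v,y,y'$ are called
\emph{roots}.

\subparagraph*{Step 1: Reserving coordinates}
Let $k=\lfloor1/(8\alpha)\rfloor\ge1/(16\alpha)$. As $d\alpha\ge\log2$ and
$\alpha$ is small, we have $4k\le d-1$. We assign to the roots $x$ pairwise
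disjoint sets $J_x\subseteq\{2,\dots,d\}$ of size $k$, and let $J$ be their
union. Let $H$ consist of the pairs other than $e$ that no coordinate outside
$J\cup\{1\}$ blocks. Since $(1-\alpha)^{-4k-1}\le2$, a pair belongs to $H$ with
probability at most $2p$. By \eqref{eq:forest}, every forest $F$ satisfies
\begin{equation}\label{eq:forestH}
 \Pr[F\subseteq H\mid\text{weights}]\le2\,(2p)^{|F|}.
\end{equation}

Let $x$ be a root and let $t$ be a neighbor of $x$ in $H$. A coordinate
$j\in J_x$ \emph{isolates} $t$ if $|X_{tj}-X_{t'j}|_C>\alpha$ for all
$t'\in(N_H(x)\cup\{u,v\})\setminus\{x,t\}$, where $N_H(x)$ is the neighborhood of
$x$ in $H$. We use four events.
\begin{itemize}
\item $\cA$: the pairs $e$, $uy$ and $vy'$ are tight.
\item $\cB$: the pairs $uy$ and $vy'$ belong to $H$, and a tight path in $H$
joins $u$ to $v$.
\item $\cG_1$: every root has degree at most $k/8$ in $H$.
\item $\cG$: the event $\cG_1$ holds and, for every root $x$, every
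$t\in N_H(x)$ is isolated by at least $k/2$ coordinates in $J_x$.
\end{itemize}
The three pairs in $\cA$ form a path or a triangle. By
Lemma~\ref{lem:reflection}(i), $\Pr[\cA\mid\text{weights}]\le8\alpha^3$.

Given the weights, the switches and coordinates $2,\dots,d$, the quantity
$D_{uy}D_{vy'}g$ is a function of $(b_f)_{f\in H}$. It vanishes unless
$uy,vy'\in H$ and $b_{uy}=b_{vy'}=1$. Hence Lemma~\ref{lem:reflection}(ii) gives
\begin{equation}\label{eq:fourterms}
 \big|\E[(\alpha_e-b_e)D_{uy}D_{vy'}g]\big|
 \le\sum_{G^*}\E\big[\one_{\cA\cap\cB}\,|g(G^*)|\big],
\end{equation}
where $G^*$ ranges over the graphs given by the four settings of the switches of
$uy$ and $vy'$. Here and below, all graphs omit $e$, and we suppress the
dependence of $g$ on the weights. We fix one of the four settings.

Let $N$ be the number of edges $f\in H$ that are incident to a root and have
$b_f=1$. Let $C_0=1+64K'$.

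\subparagraph*{Step 2: Comparison with $P_s$}
We claim that
\begin{equation}\label{eq:domination}
 \E\big[\one_{\cA\cap\cG}\,C_0^{-N}g(G^*)^2\big]\le16\alpha^3\|g\|^2 .
\end{equation}
Let $G^\circ$ be the graph obtained by ignoring coordinate $1$ on all pairs
incident to a root. Then $G^*=G^\circ\setminus\bigcup_xD_x$, where $D_x$ is a set
of edges of $H$ at the root $x$ and $\sum_x|D_x|\le N$. The sets $D_x$ can be
chosen so that they do not depend on the coordinates in $J$.

Condition on everything except the variables $X_{xj}$ with $x$ a root and
$j\in J_x$. This determines $H$, $\cA$, $\cG$, $N$ and the sets $D_x$. The
remaining variables belong to distinct coordinates, so they are conditionally
independent. For $j\in J_x$, let $B_j$ be the set of edges of $H$ at $x$ that
coordinate $j$ blocks, and let $U_x=\bigcup_{j\in J_x}B_j$. There is a graph
$H'$, determined by the conditioning, with
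\[
 G^\circ=H'\setminus\bigcup_xU_x,\qquad G^*=H'\setminus\bigcup_x(U_x\cup D_x).
\]

Suppose that $j\in J_x$ isolates $t$. The values of $X_{xj}$ that block $xt$ form
an arc of length $\alpha_{xt}$, and they block no other edge of $H$ at $x$. If
$x\in\{u,v\}$, they do not block $e$ either. So the conditional density of
$X_{xj}$ is at least $1$ on this arc, and $B_j=\{xt\}$ has conditional
probability at least $\alpha/K'\ge1/(16K'k)$. On $\cG$, we may therefore apply
Lemma~\ref{lem:deletion} with $\gamma=1/(16K')$ to each of the independent sets
$U_x$. It shows that the conditional law of $G^*$ is at most $C_0^N$ times that
of $G^\circ$. Thus the left-hand side of \eqref{eq:domination} is at most
\[
 \E\big[\one_{\cA\cap\cG_1}\,g(G^\circ)^2\big]
 \le8\alpha^3\,\E\big[\one_{\cG_1}\,g(G^\circ)^2\big].
\]
The last inequality holds because, given the weights, $\cA$ depends only on $c$
and the first coordinates of the roots, and these are independent of
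$(H,G^\circ)$.

The joint law of the weights, $H$ and $G^\circ$ is the same in the model that
defines $P_s$, where coordinate $1$ has law $\mu_s$ and there are no switches. In
that model, condition on everything except the first coordinates of the roots.
Each edge of $H$ at a root is then blocked by coordinate $1$ with probability at
most $\alpha$. On $\cG_1$ there are at most $k/2$ such edges, so $G-e=G^\circ$
with conditional probability at least $1-k\alpha/2\ge1/2$. Hence
$\E[\one_{\cG_1}g(G^\circ)^2]\le2\|g\|^2$, which proves \eqref{eq:domination}.

\subparagraph*{Step 3: Counting tight paths}
Let $Y=C_0^N+\alpha^{-2}\one_{\cG^c}$. We claim that
\begin{equation}\label{eq:mass}
 \E[\one_{\cA\cap\cB}\,Y]\lesssim\alpha^3p^m .
\end{equation}
Let $V_0$ be a vertex set containing the roots. Let $\Sigma(V_0)$ be generated by
$c$ and by the weights and the coordinates outside $J$ of the vertices in $V_0$.
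We first show that, for a constant $C_1$ depending only on $K$,
\begin{equation}\label{eq:conditional}
 \E[Y\mid\Sigma(V_0)]\le C_1^{|V_0|}.
\end{equation}
Given $\Sigma(V_0)$, the at most $5n$ vertices outside $V_0$ are independent. Each
contributes at most $4$ to $N$, and contributes anything with probability at most
$8p\alpha$. Pairs inside $V_0$ contribute at most $4|V_0|$. Therefore
\[
 \E[C_0^N\mid\Sigma(V_0)]\le C_0^{4|V_0|}\exp(40\,np\alpha\,C_0^4).
\]
In the same way, $\E[\exp(\deg_Hx)\mid\Sigma(V_0)]\le\exp(|V_0|+20np)$ for each
root $x$. By \eqref{eq:small} we have $20np\le k/16$, so Markov's inequality gives
\[
 \Pr[\cG_1^c\mid\Sigma(V_0)]\le4\exp(|V_0|-k/16).
\]
The coordinates in $J$ are independent of each other and of $(\Sigma(V_0),H)$,
and their density is at most $1/(1-\alpha)$. On $\cG_1$, a coordinate $j\in J_x$
thus fails to isolate a given $t$ with probability at most
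$3\alpha(k/8+2)\le1/4$. Hoeffding's inequality and a union bound yield
\[
 \Pr[\cG_1\setminus\cG\mid\Sigma(V_0)]\le k\exp(-k/8).
\]
Since $\alpha^{-2}\le(16k)^2$, these three estimates prove
\eqref{eq:conditional}.

If $y=y'$, let $V_0$ be the set of roots. The event $\cA\cap\{uy,vy\in H\}$
belongs to $\Sigma(V_0)$ and has probability $\lesssim\alpha^3p^2$ by
\eqref{eq:forestH}. So \eqref{eq:mass} follows from \eqref{eq:conditional}.

If $y\ne y'$ and $\cA\cap\cB$ holds, take a shortest tight path $\Gamma$ in $H$
from $\{u,y\}$ to $\{v,y'\}$, and let $\ell\ge1$ be its length. None of its inner
vertices is a root. Hence $F=\Gamma\cup\{uy,vy'\}$ is a tree in $H$ with
$\ell+2$ edges, all of them tight. There are at most $4(5n)^{\ell-1}$ candidates
for $F$. For each of them, the event that $F$ is tight and contained in $H$
belongs to $\Sigma(V(F))$. Its probability is at most $2(4p\alpha)^{\ell+2}$, by
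\eqref{eq:forestH} and Lemma~\ref{lem:reflection}(i). Thus
\[
 \E[\one_{\cA\cap\cB}\,Y]
 \le\sum_{\ell\ge1}8\,(5n)^{\ell-1}(4p\alpha)^{\ell+2}C_1^{\ell+3}
 \lesssim\alpha^3p^3,
\]
because $np\alpha$ is small. This proves \eqref{eq:mass}.

\subparagraph*{Step 4: Conclusion}
We split each term of \eqref{eq:fourterms} according to whether $\cG$ holds. By
the Cauchy--Schwarz inequality, the term is at most
\[
 \E\big[\one_{\cA\cap\cG}\,C_0^{-N}g(G^*)^2\big]^{1/2}\,
 \E\big[\one_{\cA\cap\cB}\,C_0^N\big]^{1/2}
 +\|g\|_\infty\Pr[\cA\cap\cB\cap\cG^c].
\]
By \eqref{eq:domination} and \eqref{eq:mass}, this is
$\lesssim\alpha^3p^{m/2}\|g\|+\alpha^5p^m\|g\|_\infty$.
\end{proof}

\section{Detecting the Geometry}\label{sec:detection}

It remains to distinguish the models below the threshold, and to apply our
results to power-law weights.

\subsection{Weights of Bounded Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
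Let $\eps=\log^3(1/p)/d^2$. The hypothesis says that $(np)^2\eps\to\infty$. By
passing to subsequences, it suffices to treat the following three cases.

\subparagraph*{Case 1: $\eps\to\infty$}
Here $p\to0$. Let $p_0=p/K$ and $q=p_0^{1/d}$. Let $T$ be the number of triangles
in the subgraph of $G$ formed by the pairs at distance at most $q/2$. Then
$\E T=\binom n3\tau^d$, where $\tau$ is the probability that three uniform points
of $\T$ are pairwise within distance $q/2$.

If $q\ge2/3$, then \eqref{eq:cycle} and Lemma~\ref{lem:cycle} give
$\tau=q^3+(1-q)^3$. Hence
$\tau/q^3\ge1+\log^3(1/q)\ge\exp(\frac12\log^3(1/q))$. If $q<2/3$, then
$\tau\ge\frac34q^2$, and hence $\tau/q^3\ge q^{-1/4}$. In both cases,
\[
 \rho:=\tau^d/p_0^3\ge\min\{\exp(\eps/2),\,p_0^{-1/4}\}\to\infty .
\]
By translation invariance, triangles that share at most one vertex are
independent. Given a triangle, any other vertex is joined to a specified corner
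with probability $p_0$. So $\Var T\lesssim(1+np)\,\E T$, which is $o((\E T)^2)$
since $\E T\asymp\rho(np)^3$ and $np\ge1/K$. With probability $1-o(1)$, the GIRG
thus has at least $\E T/2=\omega((np)^3)$ triangles. The IRG has at most $(np)^3$
triangles in expectation, and Markov's inequality finishes this case.

\subparagraph*{Case 2: $\eps=O(1)$ and $d\to\infty$}
We count signed $4$-cycles, as in~\cite{BB}. With $\alpha=\log(K/p)/d$, we have
$\alpha\to0$, $\alpha_f\asymp\alpha$ and $d\alpha^3\asymp\eps$. Let
\[
 Y_f=A_f/p_f-1,\qquad Y_F=\prod_{f\in F}Y_f,\qquad Z=\sum_CY_C,
\]
where $C$ ranges over all $4$-cycles on $V$. In the IRG, $\E Z=0$ and
$\Var Z\lesssim n^4p^{-4}$.

In the GIRG, let $\rho_F=\Pr[F\subseteq G]/\prod_{f\in F}p_f$ for a graph $F$ with
at most $8$ edges. Expand $\E\prod_{f\in F}(1-b_f)$ and
$\prod_{f\in F}(1-\alpha_f)$ over the subsets of $F$. Forests contribute equally
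to both, and every other subset contributes $O(\alpha^3)$. Hence
$\rho_F=(1+O(\alpha^3))^d=1+O(\eps)$, and for $F\ne\emptyset$,
\begin{equation}\label{eq:signed}
 \E Y_F=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\rho_{F'}=O(\eps).
\end{equation}
A coordinate blocks all edges of a $4$-cycle $C$ whenever three of the four
differences are at distance less than $\min_f\alpha_f/6$ from $1/2$. This has
probability $\Omega(\alpha^3)$, whereas $\prod_{f\in C}\alpha_f\le\alpha^4$. By
\eqref{eq:cycle}, $\E Y_C=\rho_C-1=\Omega(\eps)$, and so $\E Z=\Omega(n^4\eps)$.

For the variance, cycles sharing at most one vertex are independent. For all
other pairs, we bound the covariance by $\E[Y_CY_{C'}]$. On shared edges we
substitute $Y_f^2=(1/p_f-1)+(1/p_f-2)Y_f$ and apply \eqref{eq:signed}. This gives
$\E Y_C^2=O(p^{-4})$, and $\E[Y_CY_{C'}]=O(p^{-j}\eps)$ for distinct cycles
sharing $j$ edges. Here $j\le2$, and the two cycles span at most six vertices, or
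at most five if $j=2$. Therefore
\[
 \Var Z\lesssim n^4p^{-4}+n^5p^{-2}\eps+n^6p^{-1}\eps=o(n^8\eps^2).
\]
By Chebyshev's inequality, $Z$ separates the two models.

\subparagraph*{Case 3: $\eps=O(1)$ and $d=O(1)$}
Now $p=\Omega(1)$, so the torus can be divided into $O(1)$ cubes of side length at
most $\frac12(p/K)^{1/d}$. The vertices in a cube form a clique. Hence the GIRG
has no independent set larger than a certain constant. The IRG contains
independent sets of every constant size with probability $1-o(1)$, since
$p\le1/2$.
\end{proof}

All three tests run in polynomial time.

\subsection{Power-Law Weights}

\begin{proof}[Proof of Corollary~\ref{cor:powerlaw}]
In this proof, constants may depend on $\beta$, $w_0$ and $\lambda$. The product
of two weights has density proportional to $x^{-\beta}\log(x/w_0^2)$ on
$[w_0^2,\infty)$. In Theorem~\ref{thm:general}, we thus have $L=O(\log n)$ and
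\[
 \E S\lesssim1+\int_{w_0^2}^{n/\lambda}x^{2-\beta}\log(x/w_0^2)\,\mathrm dx
 \lesssim\begin{cases}
 1&\text{if }\beta>3,\\
 \log^2n&\text{if }\beta=3,\\
 n^{3-\beta}\log n&\text{if }2<\beta<3.
 \end{cases}
\]
Taking expectations in that theorem gives the three convergence statements.

For detection, we apply Theorem~\ref{thm:main}(ii) to an induced subgraph, which
is again a GIRG or an IRG after rescaling the weights. With probability $1-o(1)$,
there are $\Theta(n)$ vertices with weight in $[w_0,2w_0]$. Their connection
probabilities are $\Theta(1/n)$, so the models can be distinguished if
$d=o(\log^{3/2}n)$. If $\beta<3$, then with probability $1-o(1)$ there are also
$\Theta(n^{(3-\beta)/2})$ vertices with weight in
$[\frac14\sqrt{n/\lambda},\frac12\sqrt{n/\lambda}]$. Their connection
probabilities lie in $[1/16,1/4]$, so the models can be distinguished if
$d=o(n^{(3-\beta)/2})$.
\end{proof}

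\end{document}
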